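# Completeness of the Dolan–Grady hierarchy of a tridiagonal pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tridiagonal pair $A,A^*$ carries a hierarchy of commuting operators which starts with the Hamiltonian $\kappa A+\kappa^*A^*$. We show that for generic couplings this single operator separates the joint spectrum of the whole hierarchy, and that it has no other conserved quantity linear in the couplings. Both results hold for every tridiagonal pair, with no restriction on $q$ or on the characteristic. For every Hermitian pair we deduce that the Hamiltonian generically has simple spectrum, and that its conserved quantities of any degree are polynomials in the hierarchy. They are counted by the shape of the pair.

## 1. Introduction

A quantum Hamiltonian is called integrable when it belongs to a large enough family of commuting operators, and superintegrable when it has further conserved quantities. Once a commuting family is found, one must therefore decide whether it is complete. For a Hamiltonian which depends on couplings, the natural conserved quantities are those polynomial in the couplings [10].

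We study this question for
$$I_0=\kappa A+\kappa^*A^*,$$
where $A,A^*$ is a tridiagonal (TD) pair. Extending the construction of Dolan and Grady [2], Baseilhac [1] obtained $N$ commuting operators $\mathcal I_1=I_0,\mathcal I_3,\dots,\mathcal I_{2N-1}$ for TD pairs on $N$-fold tensor products of evaluation modules. The hierarchy was later expressed through the alternating generators of the $q$-Onsager algebra [3,4,5], and shown to produce the transfer matrices and local charges of open XXZ chains [3,6].

Less is known about completeness. Separation of variables describes the joint spectrum for generic inhomogeneous spin-$\frac12$ chains [8]. It does not say whether $I_0$ alone is non-degenerate, although the approach of [7] starts from its eigenvectors. Zhu [9] recently found the centralizer of the first imaginary alternating generator in the abstract $q$-Onsager algebra, but a centralizer may grow in a representation. Nor is irreducibility enough: Kippenhahn's conjecture that an irreducible Hermitian pencil has generically simple spectrum is false [11].

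Our result is the following. We write $I_k$ for the analogue of $\mathcal I_{2k+1}$; definitions are in Section 2.

**Theorem.** *Let $A,A^*$ be a TD pair of diameter $d\ge2$ and shape $\rho_0,\dots,\rho_d$, on a space $V$ of dimension $\nu$ over an algebraically closed field $\mathbb F$. Put $N=\rho_1$.*

*(i) The operators linear in $(\kappa,\kappa^*)$ which commute with $I_0$ have the basis $\kappa,\kappa^*,I_0,\dots,I_{N-1}$.*

*(ii) For all but finitely many ratios $\kappa:\kappa^*$, two joint eigenvalues of the hierarchy which agree on $I_0$ are equal.*

*(iii) Suppose that the $I_k$ are diagonalizable for at least one $(\kappa,\kappa^*)\ne0$. This holds whenever $A,A^*$ are Hermitian. Then:*

- *$I_0$ has simple spectrum for all but finitely many ratios.*
- *Every element of $\mathrm{End}(V)[\kappa,\kappa^*]$ commuting with $I_0$ is a polynomial in $\kappa,\kappa^*,I_0,\dots,I_{N-1}$. These elements form a free $\mathbb F[\kappa,\kappa^*]$-module with $\rho_i$ generators of degree $i$.*
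- *The ratios at which $I_0$ has an eigenspace of dimension greater than one are the zeros of a nonzero binary form of degree $\nu(\nu-d-1)/2$.*

Sections 2 and 3 are preparatory: they construct the hierarchy in the form we need and prove (i). The main argument is in Section 4. There we show that the first nonzero difference between two joint eigenvalues would be an algebraic function with more zeros than poles. Section 5 gives examples, and Section 6 states what remains open.

## 2. Tridiagonal pairs and involution

We write $B$ for $A^*$. A TD pair consists of two diagonalizable operators on a finite-dimensional space $V$, with no common invariant subspace other than $0$ and $V$, whose eigenspaces can be ordered so that
$$BV_i\subset V_{i-1}+V_i+V_{i+1},\qquad AV_i^*\subset V^*_{i-1}+V^*_i+V^*_{i+1}\qquad(0\le i\le d).$$
Either ordering may be reversed. Let $\theta_i,\theta_i^*$ be the eigenvalues and $E_i,E_i^*$ the projections. We use three known facts.

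**(a)** [12] One has $\rho_i:=\dim V_i=\dim V_{d-i}=\dim V_i^*$ and $V=(V_0^*+\dots+V_i^*)\oplus(V_{i+1}+\dots+V_d)$. There are scalars $\beta,\gamma,\varrho$ such that
$$\theta_{i-1}-\beta\theta_i+\theta_{i+1}=\gamma,\qquad P(\theta_i,\theta_{i+1})=0,\tag{1}$$
where $P(x,y)=x^2-\beta xy+y^2-\gamma(x+y)-\varrho$. The same holds for the $\theta_i^*$ with scalars $\beta,\gamma^*,\varrho^*$. We extend $\theta_i$ to all $i\ge0$ by the recurrence.

**(b)** [13] One has $\rho_0=1$, and $A,B$ are symmetric for a nondegenerate symmetric bilinear form.

**(c)** [13, Theorem 2.6] Let $\mathcal T$ be the algebra generated by two complete systems of orthogonal idempotents $e_i,e_i^*$, subject to $e_ibe_j=e_i^*ae_j^*=0$ for $|i-j|>1$. Here $a=\sum\theta_ie_i$ and $b=\sum\theta_i^*e_i^*$. Then $e_0\mathcal Te_0$ is generated by the elements $e_0b^ne_0$.

Fix $v\in V_0$ with $\langle v,v\rangle=1$, and put $\langle Q\rangle=\langle v,Qv\rangle$. By Schur's lemma, an operator $Q$ which commutes with $A,B$ and has $\langle Q\rangle=0$ vanishes. By (a), $E_dE_0^*v\neq0$. Since $E_0^*$ is a polynomial of degree $d$ in $B$, this gives
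$$E_dB^dv\ne0.\tag{2}$$
An operator has *weight* $m$ if it maps each $V_i$ into $V_{i+m}$.

**Charges.** The operator $\kappa X+\kappa^*Y$ commutes with $I_0$ for all couplings if and only if
$$[A,X]=0,\qquad[B,Y]=0,\qquad[A,Y]=[X,B]=:Z.\tag{3}$$
We call such a pair $\xi=(X,Y)$ a *charge*. Pairs of scalars are the *constant* charges, and $\xi_0=(A,B)$ is a charge. By (3), $Y=R+F+L$ with weights $1,0,-1$, and $Z$ has only weights $\pm1$. The analogous statements hold for $X$ and $Z$ relative to the spaces $V_i^*$. Operators attached to $\xi'$ or $\xi_k$ carry the same prime or index; thus $B=R_0+F_0+L_0$.

*For each charge there are unique operators $M,\bar M$ such that*
$$M-\bar M=Z,\qquad MA=A\bar M,\qquad BM=\bar MB,\qquad\langle M\rangle=0.\tag{4}$$

These conditions prescribe $[A,M]=AZ$ and $[M,B]=ZB$, which gives uniqueness. For existence put $\Theta=XB-AY=BX-YA$. Then
$$[\Theta,B]=BAY-YAB,\qquad[\Theta,A]=XBA-ABX.$$
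On each $V_i$, the components of weight $\pm2$ of the first operator are multiples of those of $[B,Y]=0$. So it is tridiagonal on the $V_i$. Likewise the second is tridiagonal on the $V_i^*$. Hence $e_i\mapsto E_i$, $e_i^*\mapsto E_i^*+\epsilon[\Theta,E_i^*]$ defines a representation $t\mapsto t+\epsilon\,\partial(t)$ of $\mathcal T$ over $\mathbb F[\epsilon]/(\epsilon^2)$.

The two expressions for $\Theta$ give $\langle\Theta B^n\rangle=\langle B^n\Theta\rangle$. By (c), $\partial$ vanishes on $e_0\mathcal Te_0$. If $tv=0$, it follows that $0=\partial(e_0t'te_0)v=E_0t'\partial(t)v$ for all $t'$, so $\partial(t)v=0$ by irreducibility. Thus $U(tv)=\partial(t)v$ defines an operator, and
$$[U,A]=0,\qquad[U,B]=[\Theta,B]=BAY-YAB.\tag{5}$$
After a scalar is added to $U$, the operators $M=AY+U$ and $\bar M=YA+U$ satisfy (4).

Say that $\xi,\xi'$ *commute* if $[X,X']=[Y,Y']=0$. For $S,T$ among the letters $X,Y,Z,M,\bar M$, put
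$$\Omega(S,T)=[S,T']-[S',T]=\Omega(T,S).$$
For commuting charges,
$$\Omega(X,Z)=\Omega(Y,Z)=\Omega(X,Y)=[Z,Z']=0.\tag{6}$$
The first two follow from the Jacobi identity. They say that $\Omega(X,Y)$ commutes with $A$ and $B$, and clearly $\langle\Omega(X,Y)\rangle=0$. On each $V_i$, the components of weight $\pm2$ of $[Z,Z']$ are multiples of those of $[Y,Y']$. So $[Z,Z']$ commutes with $A$, and similarly with $B$. Finally $\langle[Z,Z']\rangle=-(\theta_0-\theta_1)^2\langle[Y,Y']\rangle=0$.

**The recursion.** Define $\sigma\xi=(X^\sigma,Y^\sigma)$ by
$$\begin{aligned}X^\sigma&=AM+\bar MA-\beta MA-\gamma(M+YA)-\gamma^*AX-\varrho Y,\\ Y^\sigma&=B\bar M+MB-\beta\bar MB-\gamma^*(\bar M+XB)-\gamma BY-\varrho^*X.\end{aligned}\tag{7}$$
These formulas and (4) are modelled on the relations of [3,4], where $\gamma=\gamma^*=0$.

*The pair $\sigma\xi$ is a charge.* Substituting $M=AY+U$ gives $E_iX^\sigma E_j=P(\theta_i,\theta_j)E_iYE_j=0$ for $i\ne j$, and
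$$X^\sigma=P(\theta_i,\theta_i)F+\big((2-\beta)\theta_i-\gamma\big)U-\gamma^*\theta_iX\quad\text{on }V_i.\tag{8}$$
So $[A,X^\sigma]=0$, and symmetrically $[B,Y^\sigma]=0$. In $[A,Y^\sigma]+[B,X^\sigma]$, the coefficients of $\beta,\gamma,\gamma^*,\varrho,\varrho^*$ vanish separately by (3) and (4). The remainder is $[AB,\bar M]+[BA,M]$. Since $[AB,M]=[BA,\bar M]=0$, it equals $-[Z_0,Z]$. This is zero by (6), because every charge commutes with $\xi_0$.

The hierarchy is
$$\xi_k=\sigma^k\xi_0,\qquad I_k=\kappa X_k+\kappa^*Y_k.$$
Let $\mathcal L$ be the span of the $\xi_k$ and the constants. It is stable under $\sigma$. Changing the normalization $\langle M\rangle=0$ only adds earlier charges and constants to each $\xi_k$. Up to such triangular changes, the hierarchy is therefore unaffected by reversing an ordering or exchanging $A$ and $B$.

We record two congruences modulo the span of $v,Bv,Yv$:
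$$ZBv\equiv(A-\theta_1)BYv,\qquad Y^\sigma v\equiv(A-\theta_2)BYv.\tag{9}$$
The first follows from $ABv\in\theta_1Bv+\mathbb Fv$. For the second, insert $MB=BM+ZB$, $Mv\in\theta_1Yv+\mathbb Fv$ and $\bar Mv\in\theta_0Yv+\mathbb Fv$ in (7). By (1), this gives $Y^\sigma v\equiv ZBv+(\theta_1-\theta_2)BYv$.

Put $r=R_0v$. By (9) and induction, each $\xi\in\mathcal L$ has $Rv=p(F_0)r$ for some polynomial $p$. Also $X,Y$ are symmetric for $\xi\in\mathcal L$. Indeed, if they are, uniqueness in (4) makes $\bar M$ the transpose of $M$, and then $X^\sigma,Y^\sigma$ are symmetric.

**Involution.** *If $\xi,\xi'\in\mathcal L$ commute, then all $\Omega(S,T)$ vanish.*

From (4) and (6) we obtain
$$[A,\Omega(M,X)]=[B,\Omega(M,Y)]=0,\qquad[A,\Omega(M,Y)]=[\Omega(M,X),B]=\Omega(M,Z).\tag{10}$$
So $(\Omega(M,X),\Omega(M,Y))$ is a charge. We show that both components kill $v$. This is clear for $\Omega(M,X)=[U,X']-[U',X]$, since $\dim V_0=1$.

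For the other component, subtract constants so that $\langle Y\rangle=\langle Y'\rangle=0$. Then $Uv=U'v=0$ and
$$\Omega(M,Y)v=Up'(F_0)r-U'p(F_0)r,\tag{11}$$
where $p'$ is the polynomial attached to $\xi'$. By (5), $Ur=(\theta_1-\theta_0)\langle B\rangle\,p(F_0)r$. On $V_1$, relation (5) and $[Z_0,Z]=0$ give
$$[U,F_0]=(\theta_0-\theta_1)(R_0L-RL_0)+(\theta_2-\theta_1)(L_0R-LR_0),$$
$$0=(\theta_0-\theta_1)^2(R_0L-RL_0)+(\theta_2-\theta_1)^2(L_0R-LR_0).$$
Since $L$ is the transpose of $R$, we get $[U,F_0]=c\,[\Pi,p(F_0)]$ on $V_1$. Here $\Pi=R_0L_0$, and $c$ does not depend on $\xi$. Writing $x,y$ for left and right multiplication by $F_0$, we find
$$[U,p'(F_0)]=c\,\frac{(p(y)-p(x))(p'(y)-p'(x))}{y-x}\,\Pi.$$
This is symmetric in $p,p'$, so (11) vanishes.

We now use the following fact:
$$\textit{a charge with }Xv=Yv=0\textit{ is zero.}\tag{12}$$
To prove it, let $\mathcal N$ be the space of such charges. For $\xi\in\mathcal N$, the operators $Z,M,\bar M$ kill $v$. Also $ZBv=0$, because $Y$ kills $v$, $Bv$ and hence $ABv$. So (7) gives $\sigma\mathcal N\subset\mathcal N$.

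Let $W$ be the common kernel of all $X,Y,M,\bar M$ with $\xi\in\mathcal N$. If $w\in W$, then $X,Y,M$ kill $Aw$ by (3) and (4), and $\bar MAw=X^\sigma w=0$ by (7). So $AW\subset W$, and similarly $BW\subset W$. Since $v\in W$, we get $W=V$, which proves (12).

Thus $\Omega(M,X)=\Omega(M,Y)=\Omega(M,Z)=0$. It follows that $[M,M']$ commutes with $A,B$. It vanishes because $\langle[M,M']\rangle=\theta_0\theta_1\langle[Y,Y']\rangle=0$. The claim follows by linearity.

By (7), the claim gives $[X^\sigma,X']=[X'^\sigma,X]$ for commuting $\xi,\xi'\in\mathcal L$. Suppose that $\xi_k,\xi_l$ commute whenever $k+l=n$. Then $[X_{k+1},X_l]=-[X_k,X_{l+1}]$, so every commutator of total index $n+1$ equals $\pm[X_{n+1},A]=0$. The same holds for the $Y_k$. By induction all elements of $\mathcal L$ commute, and (6) gives
$$[I_k,I_l]=0.$$

## 3. Cyclic vector and truncation

Cyclic vectors are a standard tool for Bethe algebras [14]. We show that $v$ is one. Put $W_0=V_0$ and $W_{n+1}=\sum_{\xi\in\mathcal L}RW_n\subset V_{n+1}$. We claim that
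$$W_n=V_n\qquad(0\le n\le d).\tag{13}$$

*First, $X,F,U$ preserve each $W_n$ for $\xi\in\mathcal L$.* This is clear for $n=0$ and $n=d$. Assume it for $n$, with $n+1<d$, and fix $w\in W_n$. Define bilinear maps on $\mathcal L$, with values in $V_{n+1}/W_{n+1}$, by
$$x(\xi,\xi')=XR'w,\qquad f(\xi,\xi')=FR'w,\qquad u(\xi,\xi')=UR'w.$$
The weight one components of $\Omega(X,Y)=0$, $[Y,Y']=0$ and $\Omega(\bar M,Y)=0$ show in turn that $x,f,u$ are symmetric. Then (8) gives $x(\sigma\xi,\xi')=x(\xi,\sigma\xi')$.

To treat $u$, write $Y^\sigma=BS_1+S_2B+S_3$, where the $S_j$ are linear combinations of $X,Y,M,\bar M$. By (4),
$$\bar M'Y^\sigma-Y^\sigma M'+Z'S_3=B[M',S_1]+[\bar M',S_2]B+[M',S_3].$$
The right side is symmetric in $\xi,\xi'$. Apply the weight one component of the left side to $w$. Modulo $W_{n+1}$ the result is
$$(\theta_{n+1}F'+U')R^\sigma w-\theta_{n+1}F^\sigma R'w=u(\xi',\sigma\xi).$$
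Hence $u(\sigma\xi,\xi')=u(\xi,\sigma\xi')$.

Both $x$ and $u$ vanish when the first argument is $\xi_0$ or a constant, so they vanish identically. Now (8) gives $f=0$, since
$$P(\theta_{n+1},\theta_{n+1})=(\theta_{n+1}-\theta_n)(\theta_{n+1}-\theta_{n+2})\neq0.$$

*Next, $LW_{n+1}\subset W_n$ for $n\le d-2$.* Use induction on $n$, take $w\in W_n$, and work modulo $W_n$. The weight zero component of $[B,Y]=0$ gives $L_0Rw\equiv LR_0w$. That of (7) then gives
$$0\equiv F^\sigma w\equiv(2\theta_n-\beta\theta_{n+1}-\gamma)L_0Rw=(\theta_n-\theta_{n+2})L_0Rw.$$
So $L_0W_{n+1}\subset W_n$. By (7), $L^\sigma$ is a sum of products of $L$ or $L_0$ with weight zero operators which preserve every $W_j$. The inclusion therefore holds for every $L_k$.

Let $W=\sum W_n$. We have shown that $B$ maps $W_0+\dots+W_{d-1}$ into $W$. In particular $v,Bv,\dots,B^dv\in W$, and their span contains $B^{d+1}v$. By (2), $W=W_0+\dots+W_{d-1}+\mathbb FB^dv$. So $W$ is invariant under $A$ and $B$, which proves (13).

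**Proof of (i).** Consider the map $\xi\mapsto(Xv,Yv)\in V_0\oplus(V_0+V_1)$. It is injective on the space of all charges by (12), and its restriction to $\mathcal L$ is surjective by (13). So $\mathcal L$ contains every charge and has dimension $N+2$. If $\xi_k$ lies in the span of the constants and its predecessors, that span is $\sigma$-stable and equals $\mathcal L$. The first such $k$ is therefore $N$. ∎

The weight one component of $I_k$ is $\kappa^*R_k$. By (13), $v$ is cyclic for the hierarchy when $\kappa^*\ne0$, over any extension of $\mathbb F$. Symmetrically, a vector spanning $V_0^*$ is cyclic when $\kappa\ne0$. So the hierarchy generates an algebra of dimension $\nu$ at every nonzero coupling.

For each $i$, choose $\rho_i$ monomials of degree $i$ in $R_0,\dots,R_{N-1}$ which send $v$ to a basis of $V_i$. Let $m_1,\dots,m_\nu$ be the corresponding monomials in the $I_k$.

*The $m_\alpha$ form an $\mathbb F[\kappa,\kappa^*]$-basis of the centralizer of the whole hierarchy in $\mathrm{End}(V)[\kappa,\kappa^*]$.*

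Let $Q=\sum_j\kappa^{m-j}\kappa^{*j}Q_j$ be a homogeneous element of this centralizer. From $[A,Q_j]=[Q_{j-1},B]$ we see that $Q_j$ has weights at most $j$. So $Qv$ lies in
$$\bigoplus_{j\le m}\kappa^{m-j}\kappa^{*j}(V_0+\dots+V_j),$$
which has dimension $\sum_{i\le m}(m-i+1)\rho_i$. The vectors $\kappa^a\kappa^{*b}m_\alpha v$ of degree $m$ lie in this space, are independent, and are equally many. Subtracting a combination of the $\kappa^a\kappa^{*b}m_\alpha$ from $Q$, we may assume $Qv=0$. Then $Q=0$ by cyclicity.

## 4. Spectral problem for the Hamiltonian

We now pass from the whole hierarchy to $I_0$ alone. Put $\kappa=1$ and $\kappa^*=s$, and let $K$ be an algebraic closure of $\mathbb F(s)$. A joint eigenvalue of the $I_a$ is a sequence $\lambda=(\lambda_a)_{a\geq0}$ in $K$, whose terms are integral over $\mathbb F[s]$. The key statement is local.

**Lemma.** *Let $k\ge1$, and let $\lambda,\mu$ be joint eigenvalues with $\lambda_a=\mu_a$ for $a<k$. Let $\mathcal O\supset\mathbb F$ be a valuation ring of $K$ whose maximal ideal $\mathfrak m$ contains $s$. Then $\lambda_k-\mu_k\in s\mathcal O$.*

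To prove it, we construct polynomial relations among the operators $s^aI_a$ and compute their linear terms.

**Some $q$-binomial identities.** Write $\beta=q+q^{-1}$ and $[x]=(q^{x/2}-q^{-x/2})/(q^{1/2}-q^{-1/2})$. Let $\binom nm_q$ be the corresponding binomial coefficient, zero for $0\le n<m$. For even $m$ it is a polynomial in $\beta$ with integer coefficients. Put $b_n=\binom n2_q$. For a fixed index $i$, put
$$\pi(m,n)=\prod_{j=m}^n(\theta_i-\theta_j),$$
with empty products equal to $1$. We need
$$b_n\binom{n-2}{2r-2}_q=b_{2r}\binom n{2r}_q,\qquad\binom{n-1}{2r}_q(\theta_n-\theta_0)=\binom n{2r}_q(\theta_{n-r}-\theta_r)\tag{14}$$
for $n\ge2r\geq2$, and
$$\sum_{r=0}^k\binom{i+r}{2k}_q\pi(i-k,i-k+r-1)\,\pi(i+r+1,i+k)=\pi(0,k-1)\tag{15}$$
for $1\le k\le i$.

These are identities in $\mathbb Z[\beta,\gamma,\theta_0,\theta_1]$, so it suffices to check them for generic complex values. Then $\theta_m-\theta_l=h[m-l][m+l+c]$ for constants $h,c$, and (14) is immediate.

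Put $(x)_r=[x][x+1]\cdots[x+r-1]$. The left side of (15) equals
$$\frac{h^k(i-k+1)_k\,[k]!}{[2k]!}\sum_{r=0}^k(-1)^{k-r}\binom kr_q(x)_r(y)_r(z+r)_{k-r}(w+r)_{k-r},$$
with $x=i+1$, $y=2i+c-k$, $z=2i+c+1$ and $w=i-2k+1$. Since $z+w=x+y-k+1$, the $q$-Pfaff–Saalschütz formula [15, (II.12)] evaluates the sum as
$$(z-x)_k(z-y)_k=(i+c)_k\,[2k]!/[k]!.$$
The result is $h^k(i-k+1)_k(i+c)_k=\pi(0,k-1)$, as required.

Since $\theta_0,\dots,\theta_d$ are distinct, induction on $n$ in the second identity of (14) gives
$$\binom n{2r}_q\ne0\ \text{ in }\mathbb F\qquad(2r\le n\le d).\tag{16}$$

**Polynomial relations.** For $m\ge0$, let $\mathcal V_m$ be the span of $v$ and the vectors $B^nY_av$ with $a+n+1\le m$. Put $\mathcal V_{-1}=0$. Then $B\mathcal V_m\subset\mathcal V_{m+1}$. We claim that
$$Z_aB^nv\equiv(\theta_{n+1}-\theta_n)B^nY_av+u_nB^{n-1}Y_{a+1}v\pmod{\mathcal V_{a+n}},\tag{17}$$
where $u_0=0$, $u_1=1$ and $u_{n+1}=\beta u_n-u_{n-1}$.

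This is clear for $n=0$, and follows from (9) for $n=1$. Since $Z_a$ only connects neighbouring eigenspaces of $B$,
$$Z_aB^2=\beta BZ_aB-B^2Z_a+\gamma^*(BZ_a+Z_aB)+\varrho^*Z_a.$$
The differences $\theta_{n+1}-\theta_n$ obey the same recurrence as $u_n$, so (17) follows by induction.

Now use $[X_a,B^n]=\sum_{j<n}B^{n-1-j}Z_aB^j$ and $u_0+\dots+u_{n-1}=b_n$. Modulo $\mathcal V_{a+n-1}$ we get
$$X_aB^nv\equiv\delta_{a0}\theta_0B^nv+(\theta_n-\theta_0)B^{n-1}Y_av+b_nB^{n-2}Y_{a+1}v.\tag{18}$$
Here and below, terms with a zero coefficient are omitted.

Put $J_a=s^aI_a$, $w_{a,n}=s^{a+n+1}B^nY_av$ and $w_{0,-1}=v$. Then $J_aw_{0,n-1}=w_{a,n}+s^{a+n}X_aB^nv$. After multiplication by $s^{a+n}$, the error in (18) is $s$ times an $\mathbb F[s]$-combination of $v$ and the $w_{a',n'}$ with $a'+n'<a+n$. Induction on $a+n$ therefore gives
$$w_{a,n}=P_{a,n}(J_0,J_1,\dots)\,v,\qquad P_{a,n}\in\mathbb F[s][t_0,t_1,\dots].$$
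The reductions $p_{a,n}$ of these polynomials modulo $s$ satisfy $p_{0,-1}=1$ and
$$p_{a,n}=(t_a-\delta_{a0}\theta_0)\,p_{0,n-1}-(\theta_n-\theta_0)\,p_{a,n-1}-b_n\,p_{a+1,n-2}.\tag{19}$$

The operator $Y_a$ commutes with $B$ and acts as a scalar on the line $V_0^*$. So $E_0^*Y_av\in\mathbb FE_0^*v$. Since $E_0^*$ is a polynomial of degree exactly $d$ in $B$, this gives $B^dY_av\in\mathcal V_{a+d}$. Hence there is a polynomial $\Phi_a$ with $\Phi_a\equiv p_{a,d}\pmod s$ and $\Phi_a(J)v=0$. By cyclicity,
$$\Phi_a(J_0,J_1,\dots)=0.\tag{20}$$

**Linear terms.** Fix $i$ with $2i\le d$, and fix $k\ge1$. A dot denotes $\partial/\partial t_k$ at the point $t=(\theta_i,0,0,\dots)$. We show that
$$\dot p_{a,d}\ne0\quad\text{for }a=\max(k-i,0).\tag{21}$$

At this point, (19) gives $p_{0,n}=\pi(0,n)$, and $\dot p_{a,n}=0$ for $a>k$. Put $C_r=(-1)^rb_2b_4\cdots b_{2r}$. We claim that
$$\dot p_{k-r,n}=C_r\binom n{2r}_q\pi(r+1,n-r)\qquad(0\le r<k).\tag{22}$$
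For $r=0$, the recurrence reads $\dot p_{k,n}=\pi(0,n-1)-(\theta_n-\theta_0)\dot p_{k,n-1}$, and its solution is $\pi(1,n)$. For $0<r<k$, it reads
$$\dot p_{k-r,n}=-(\theta_n-\theta_0)\dot p_{k-r,n-1}-b_n\dot p_{k-r+1,n-2}.$$
By induction this is $0$ for $n<2r$ and $C_r$ for $n=2r$. For $n>2r$, induction and (14) turn the right side into
$$C_r\binom n{2r}_q\pi(r+1,n-r-1)\big((\theta_r-\theta_{n-r})+(\theta_i-\theta_r)\big),$$
which proves (22).

If $k>i$, take $r=i$ in (22). Then $\dot p_{k-i,d}=C_i\binom d{2i}_q\pi(i+1,d-i)$, which is nonzero by (16).

If $k\le i$, take $a=0$ in (19). With (14) and (22) this gives
$$\dot p_{0,n}=(\theta_i-\theta_n)\dot p_{0,n-1}+C_k\binom n{2k}_q\pi(k,n-k-1),$$
and hence
$$\dot p_{0,d}=C_k\sum_{n=2k}^d\binom n{2k}_q\pi(k,n-k-1)\,\pi(n+1,d).$$
Only the terms $n=i+r$ with $0\le r\le k$ can be nonzero. For these,
$$\pi(0,k-1)\,\pi(k,n-k-1)=\pi(0,i-k-1)\,\pi(i-k,i-k+r-1).$$
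Since $\pi(0,k-1)\ne0$, identity (15) yields
$$\dot p_{0,d}=C_k\prod_{0\le j\le d,\ |j-i|>k}(\theta_i-\theta_j).$$
This is nonzero by (16), because $2k\le d$. So (21) holds.

**Proof of the Lemma.** Modulo $\mathfrak m$, the common value $\lambda_0=\mu_0$ is an eigenvalue $\theta_i$ of $A$. A triangular change of the hierarchy does not alter $\lambda_k-\mu_k$. We may therefore reverse the ordering if necessary and assume $2i\le d$.

Take $a$ as in (21). By (20), $\Phi_a$ vanishes at the points $(s^j\lambda_j)_j$ and $(s^j\mu_j)_j$. Both points reduce to $(\theta_i,0,0,\dots)$ modulo $\mathfrak m$. Subtracting the two equations gives a finite sum
$$\sum_{j\ge k}s^j(\lambda_j-\mu_j)\,g_j=0,$$
with $g_j\in\mathcal O$ and $g_k\equiv\dot p_{a,d}\pmod{\mathfrak m}$. Thus $g_k$ is a unit, and $\lambda_k-\mu_k\in s\mathcal O$. ∎

**Proof of (ii).** Suppose that $\lambda\ne\mu$ are joint eigenvalues over $K$ with $\lambda_0=\mu_0$. Let $k$ be the first index at which they differ, and put $g=(\lambda_k-\mu_k)/s$.

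By integrality, the algebraic function $g$ has no pole over any $s\ne0,\infty$. By the Lemma, it has none over $s=0$. Now exchange $A$ and $B$. The operators become $Y_a+s^{-1}X_a$, with eigenvalues $\lambda_a/s$ and $\mu_a/s$. The Lemma, with $s^{-1}$ in place of $s$, shows that $g$ vanishes at every place over $s=\infty$. So $g$ has zeros and no poles, and $g=0$. This is a contradiction.

The set of ratios at which (ii) fails is a constructible subset of $\mathbb P^1$. It omits the generic point, so it is finite. ∎

**Proof of (iii).** At the given coupling, the hierarchy generates a diagonalizable algebra of dimension $\nu$. So it has $\nu$ distinct joint eigenvalues, and some linear combination of the $I_k$ has simple spectrum there. The discriminant of this combination is a nonzero binary form. Hence there are $\nu$ distinct joint eigenvalues for all but finitely many ratios. By (ii), $I_0$ has simple spectrum for all but finitely many ratios.

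Each $I_k$ is therefore a polynomial in $I_0$ over $\mathbb F(\kappa,\kappa^*)$. So the centralizer of $I_0$ equals that of the whole hierarchy, which has the basis $m_\alpha$ of Section 3.

Let $D$ be the determinant of $1,I_0,\dots,I_0^{\nu-1}$ in this basis. It is a nonzero form of degree
$$\binom\nu2-\sum_ii\rho_i=\frac{\nu(\nu-d-1)}2.$$
At each nonzero coupling the $m_\alpha$ span an algebra of dimension $\nu$, so they remain independent. Thus $D$ vanishes exactly where the minimal polynomial of $I_0$ has degree less than $\nu$. This means that $I_0$ has an eigenspace of dimension greater than one.

Finally, let $A,B$ be Hermitian. By (3), the adjoint of a charge is a charge, and all charges commute by (i). For real couplings the $I_k$ are then normal, hence diagonalizable. ∎

## 5. Examples

• **Open XXZ chains.** Take the pair $\mathsf A^{(N)},\mathsf A^{*(N)}$ of [1] on $N$ sites of spin $j$. Let $c_0=1$, $q>0$ and $q\ne1$, and let the spectral parameter have modulus $q^{1/4}$. Both operators are then Hermitian. By [16], for all but finitely many such parameters they form a TD pair with
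$$\sum_i\rho_it^i=(1+t+\dots+t^{2j})^N.$$
So $\mathcal I_1^{(N)}$ has generically simple spectrum, even though the chain is homogeneous. Its polynomial conserved quantities have Hilbert series $(1+\dots+t^{2j})^N/(1-t)^2$.

Wherever $D\ne0$, the transfer matrix and all local and non-local integrals of [1] are polynomials in the one operator $\mathcal I_1^{(N)}$. In particular, the superintegrability discussed there yields no conserved quantity outside the algebra of the hierarchy.

• **Distance-regular graphs.** On each irreducible module of the subconstituent algebra of a $Q$-polynomial distance-regular graph, the adjacency and dual adjacency matrices form a Hermitian TD pair [12]. Their real linear combinations thus have simple spectrum on that module, except for at most $\nu(\nu-d-1)/2$ ratios. For Leonard pairs, $\nu=d+1$ and this number is zero.

• **The Onsager algebra.** On irreducible modules of the Onsager algebra, the eigenvalues of $I_0$ have, up to normalization and a term linear in the couplings, the form
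$$\sum_jm_j\sqrt{\kappa^2+2\kappa\kappa^*\cos\phi_j+\kappa^{*2}}$$
found by Davies [17]. There the separation of eigenvalues can be read off from the square roots. Part (ii) shows that it persists for all TD pairs, without any such formula.

## 6. Concluding remarks

The Hamiltonian of any TD pair generically determines the joint spectrum of its hierarchy. For Hermitian pairs, the hierarchy accounts for every polynomial conserved quantity, and the conclusion of Kippenhahn's conjecture holds.

The hypothesis in (iii) is also necessary for generically simple spectrum, since an operator commuting with one of simple spectrum is diagonalizable. We have not proved that every TD pair satisfies it, and we know no counterexample. By (ii), a counterexample could not arise from an accidental coincidence of distinct levels. Its hierarchy would have to contain a Jordan block at every nonzero coupling.

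## References

[1] P. Baseilhac, *An integrable structure related with tridiagonal algebras*, Nucl. Phys. B 705 (2005) 605.

[2] L. Dolan and M. Grady, *Conserved charges from self-duality*, Phys. Rev. D 25 (1982) 1587.

[3] P. Baseilhac and K. Koizumi, *A new (in)finite dimensional algebra for quantum integrable models*, Nucl. Phys. B 720 (2005) 325; *A deformed analogue of Onsager's symmetry in the XXZ open spin chain*, arXiv:hep-th/0507053.

[4] P. Baseilhac and K. Shigechi, *A new current algebra and the reflection equation*, Lett. Math. Phys. 92 (2010) 47.

[5] P. Terwilliger, *The alternating central extension of the q-Onsager algebra*, Comm. Math. Phys. 387 (2021) 1771.

[6] P. Baseilhac, A. M. Gainutdinov and G. Lemarthe, *Universal TT- and TQ-relations via centrally extended q-Onsager algebra*, arXiv:2511.15876.

[7] P. Baseilhac and K. Koizumi, *Exact spectrum of the XXZ open spin chain from the q-Onsager algebra representation theory*, arXiv:hep-th/0703106.

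[8] N. Kitanine, J.-M. Maillet and G. Niccoli, *Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from SOV*, arXiv:1401.4901.

[9] H. Zhu, *PBW bases and centralisers for the q-Onsager algebra*, arXiv:2607.10097.

[10] E. A. Yuzbashyan and B. S. Shastry, *Quantum integrability in systems with finite number of levels*, arXiv:1111.3375; A. Patra and E. A. Yuzbashyan, *Quantum integrability in the multistate Landau–Zener problem*, arXiv:1412.4926.

[11] T. J. Laffey, *A counterexample to Kippenhahn's conjecture on Hermitian pencils*, Linear Algebra Appl. 51 (1983) 179.

[12] T. Ito, K. Tanabe and P. Terwilliger, *Some algebra related to P- and Q-polynomial association schemes*, arXiv:math/0406556.

[13] K. Nomura and P. Terwilliger, *The structure of a tridiagonal pair*, arXiv:0802.1096.

[14] E. Mukhin, V. Tarasov and A. Varchenko, *Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum*, Comm. Math. Phys. 288 (2009) 1; J.-M. Maillet and G. Niccoli, *On quantum separation of variables*, J. Math. Phys. 59 (2018) 091417.

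[15] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[16] T. Ito and P. Terwilliger, *The augmented tridiagonal algebra*, Kyushu J. Math. 64 (2010) 81.

[17] B. Davies, *Onsager's algebra and superintegrability*, J. Phys. A 23 (1990) 2245.
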